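# Spin Wave Line Shape of the Double-Exchange Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse spin spectrum of the fully polarized double-exchange metal is determined in the thermodynamic limit, with proven error bounds for large localized spin $S$. The result holds in any dimension, for any finite-range hopping with a regular Fermi surface, and for every half-metallic value of Hund's coupling, including $J_{\rm H}=\infty$. On the scale $S^{-3}$ the spin wave line is a Lorentzian with the golden-rule width. Its position is obtained through order $S^{-3}$, one order beyond the known expansion, and contains a term $S^{-3}\ln S$. The $1/S$ expansion of the spin wave energy is therefore not a power series.

KEYWORDS: double-exchange model, half-metallic ferromagnet, spin wave, magnon damping, $1/S$ expansion

---

In the metallic phase of the colossal magnetoresistance manganites, the coupling between localized spins is carried by itinerant electrons.[1] A spin wave in such a system moves through a gapless Fermi sea, and can lose energy to it even at zero temperature. The simplest description is the double-exchange model

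$$
H=\sum_{k\sigma}\varepsilon_k c^\dagger_{k\sigma}c_{k\sigma}-\frac{J}{S}\sum_i \mathbf S_i\cdot\boldsymbol\sigma_i ,\tag{1}
$$

where $J=J_{\rm H}$ is Hund's coupling and $\boldsymbol\sigma_i$ is twice the electron spin at site $i$.

Following Nagaev and Kubo and Ohata,[2] Furukawa[3] calculated the spin wave energy of this model to order $1/S$ at finite $J$. His result accounts for the cosine band measured in La$_{0.7}$Pb$_{0.3}$MnO$_3$.[4] Later neutron experiments on other compounds found softened and broadened modes near the zone boundary.[5]

Golosov[6] and Shannon and Chubukov[7] obtained the $1/S^2$ correction and a golden-rule damping of order $1/S^3$. Damping by this mechanism had been studied earlier in magnetic semiconductors.[8] There are also variational calculations[9] and a recent strong-coupling expansion.[10] None of these works bounds the error in the spectrum. Shannon and Chubukov point out that the energy at order $1/S^3$, where the width first appears, lies beyond their controlled calculation.

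In this paper we determine the spectrum at that order and bound the remainder. With $\lambda=1/2S$, we prove that the spin wave line has position and half-width

$$
\omega_q=\lambda\omega_1+\lambda^2\omega_2-\Lambda_q\,\lambda^3\ln(2S)+\lambda^3\omega_3,\qquad \Gamma_q=\lambda^3\gamma_q ,\tag{2}
$$

and that its shape is Lorentzian. All coefficients are explicit integrals. The precise statement is the Theorem at the end of the derivation. The main step is a deformation of particle and hole momenta into the complex domain, which controls the exact amplitudes for emitting any of up to four excitations.

&nbsp;

We consider $\mathbb Z^d$ with $d\ge1$ and take $\varepsilon_k$ to be a real trigonometric polynomial. Put $\xi_k=\varepsilon_k-\mu$. We make two assumptions.

* The Fermi surface $\xi=0$ is not empty, and $\nabla\xi\neq0$ on it.
* The state is half-metallic: $\Delta=2J+\min\xi>0$. The value $J=\infty$ is allowed.

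Let $B_\pm=\{\pm\xi>0\}$. Throughout, $p,p'\in B_+$ and $k,k'\in B_-$, and integrals use the normalized measure on the Brillouin zone.

Constants $C,c>0$ depend on $\varepsilon,\mu,J$, but not on $q$ or $S$. With $\ell=\ln(2S)$, we write $A\preceq B$ or $A=\tilde O(B)$ if $|A|\le C\ell^aB$ for an absolute exponent $a$. We always take $S$ sufficiently large.

On a torus of $L^d$ sites, let $\Phi$ be the state with all spins up and the levels in $B_-$ filled. It is an exact eigenstate, and we do not need to assume that it is the ground state. Let $M_{q,L}$ be the spectral measure of $H-E_\Phi$ in the unit vector $(2SL^d)^{-1/2}\sum_i e^{iq\cdot r_i}S_i^-\Phi$. The case $J=\infty$ means the limit $J\to\infty$ at fixed $L$. We shall see that $M_{q,L}$ converges vaguely to a measure $M_q$, of mass at most one, as $L\to\infty$. We study

$$
G(q,z)=\int\frac{dM_q(\omega)}{\omega-z},\qquad \mathcal C(q,\tau)=\int e^{-i\omega\tau}dM_q(\omega).\tag{3}
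$$

A state with one reversed spin contains either a flipped localized spin or a down electron. At fixed total momentum we translate this object to the origin.[11] Let $f$ annihilate an up electron at the origin. Let $H_0\ge0$ and $P$ be the energy (measured with $\xi$) and momentum of the up electrons relative to the Fermi sea $\Omega$. Then $H-E_\Phi$ is exactly

$$
\begin{pmatrix}H_0+2J\lambda f^\dagger f&-2J\sqrt\lambda\, f^\dagger\\ -2J\sqrt\lambda\, f&H_0+2J+\xi_{q-P}\end{pmatrix}.
$$

Eliminating the lower component gives $G=\langle\Omega,\mathcal H(q,z)^{-1}\Omega\rangle$, where

$$
\mathcal H(q,z)=H_0-z+\lambda f^\dagger F(H_0+\xi_{q-P}-z)f,\qquad F(x)=\frac{x}{1+x/2J}.\tag{4}
$$

For $J=\infty$ we have $F(x)=x$.

In infinite volume we use eq. (4) on the full particle-hole Fock space. Let $b_x$ annihilate a particle if $x\in B_+$ and a hole if $x\in B_-$. Then

$$
H_0=\int|\xi_x|\,b_x^\dagger b_x\,dx,\qquad f=b_++b_-^\dagger,\qquad b_\pm=\int_{B_\pm}b_x\,dx .
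$$

All repeated commutators of $H_0$ with $f$ are bounded. Hence $f$ and $f^\dagger$ preserve the domain of every power of $H_0$.

For $\eta=\operatorname{Im}z>0$, the quadratic form of $\mathcal H$ satisfies $-\operatorname{Im}\mathcal H\ge\eta$ and $\operatorname{Re}\mathcal H\ge H_0-C_z$. By the Lax–Milgram theorem, $\mathcal H$ is invertible and its inverse is analytic in $z$.

For $z$ near $-1$, the Neumann series of $\mathcal H^{-1}$ in $\lambda$ converges uniformly in $L$. By Wick's theorem, the expectation of each term is a Riemann sum that converges to its infinite-volume value. Vitali's theorem extends the convergence to all $\eta>0$. This proves that $M_q$ exists and that eq. (4) represents $G$.

Put $\psi=\mathcal H^{-1}\Omega$. Solving $\mathcal H\psi=\Omega$ for $H_0\psi$ shows, by induction, that $\psi$ lies in the domain of every power of $H_0$. For $J=\infty$ this step uses $(1+\lambda f^\dagger f)^{-1}=1-\lambda f^\dagger f/(1+\lambda)$.

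&nbsp;

We now estimate the excitations contained in $\psi$. From here on,

$$
|z-\lambda\omega_1|\le C\lambda^2,\qquad \lambda^5\le\eta\le\lambda^2,\qquad \omega_1(q)=\int F(\xi_{k+q}-\xi_k)\,dk .\tag{5}
$$

An excitation $x\in B_\pm$ has energy $\pm\xi_x$ and momentum $\pm x$. For a list $X=(x_1,\dots,x_n)$ with $n\le4$, let $E_X$ and $K_X$ be the total energy and momentum. Define

$$
\psi_X=b_{x_1}\cdots b_{x_n}\psi,\qquad \mathcal H_X=\mathcal H(q-K_X,z-E_X),\qquad F_X=F(H_0+\xi_{q-K_X-P}+E_X-z).
$$

Apply $b_{x_1}\cdots b_{x_n}$ to $\mathcal H\psi=\Omega$ and move it to the right. A particle operator can contract with $f^\dagger$, and a hole operator with $f$. For $n\ge1$ and almost every $X$, this gives the pull-through formula[12]

$$
\mathcal H_X\psi_X=\lambda\Big[\sum_i\pm F_{X\setminus i}\,f\,\psi_{X\setminus i}+\sum_j\pm f^\dagger F_X\,\psi_{X\setminus j}+\sum_{i,j}\pm F_{X\setminus i}\,\psi_{X\setminus ij}\Big].\tag{6}
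$$

Here $i$ runs over the particles and $j$ over the holes in $X$. The signs will not matter.

For real $X$, the norm of $\mathcal H_X^{-1}$ can be as large as $1/\eta$. To improve on this we move each momentum to

$$
\zeta_\theta(x)=x-i\theta\,\xi_x\nabla\xi_x,\qquad 0\le\theta\le\kappa,\tag{7}
$$

where $\kappa$ is a small constant. The Fermi surface stays fixed, and each variable keeps its label as a particle or a hole. Let $\mathcal D$ be the compact set of lists with entries $\zeta_{\theta_i}(x_i)$, $x_i\in\overline{B_\pm}$. We call the part with all $\theta_i=\kappa$ the *deformed contour*. In terms of the real base points $x_i$, define

$$
\rho_X=\eta+\sum_i|\xi_{x_i}|,\qquad m_X=\lambda+\rho_X,\qquad W_X=1+H_0/m_X .
$$

**Lemma 1.** *$\mathcal H_X$ is invertible for all $X\in\mathcal D$. On the deformed contour, and for $X=\emptyset$,*

$$
|\langle\Psi,\mathcal H_X\Psi\rangle|\ge c\,\rho_X\langle\Psi,W_X\Psi\rangle .\tag{8}
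$$

*Proof.* By Taylor's formula, the energy of an excitation at $\zeta_\theta(x)$ is

$$
|\xi_x|\left(1-i\theta|\nabla\xi_x|^2+O(\theta^2|\nabla\xi_x|^2)\right).
$$

Put $s=\sum|\xi_{x_i}|$ and $s'=\sum\theta_i|\xi_{x_i}|$. For small $\kappa$ we have $\operatorname{Re}E_X\ge s/2$ and $|\operatorname{Im}E_X|+|\operatorname{Im}K_X|\le Cs'$.

The argument of $F$ has real part at least $-2J+\Delta/2$, and $F'$ is bounded on that half-plane. Thus $F_X$ is bounded for $J<\infty$, and equals $H_0$ plus a bounded operator for $J=\infty$. In both cases $\|\operatorname{Im}F_X\|\le C(\eta+s')$. It follows that

$$
\operatorname{Re}\mathcal H_X\ge H_0+s/2-C_1\lambda,\qquad -\operatorname{Im}\mathcal H_X\ge\eta-\operatorname{Im}E_X-C\lambda(\eta+s').
$$

If $s\ge4C_1\lambda$, the first inequality gives $\operatorname{Re}\mathcal H_X\ge c(H_0+m_X)$. This proves both claims in that case.

Otherwise every $x_i$ is close to the Fermi surface, where $|\nabla\xi|\ge c$. Then $-\operatorname{Im}E_X\ge cs'$, so $-\operatorname{Im}\mathcal H_X\ge c(\eta+s')$, and $\mathcal H_X$ is invertible. On the deformed contour $s'=\kappa s$, so $|\langle\mathcal H_X\rangle|\ge c\rho_X$ for unit vectors. The first inequality then gives

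$$
\langle H_0\rangle\le|\langle\mathcal H_X\rangle|+C_1\lambda\le C(m_X/\rho_X)|\langle\mathcal H_X\rangle| .
$$

These two bounds imply eq. (8). ∎

By Lemma 1, eq. (6) defines $\psi_X$ recursively as a holomorphic function in a neighborhood of $\mathcal D$. The deformation fixes the boundaries of $B_\pm$. Stokes' theorem therefore allows us to move every momentum integral below to the deformed contour, where the Jacobian is bounded.

On that contour put

$$
N_X=\|W_X^{1/2}\psi_X\|,\qquad N=(|G|/\eta)^{1/2}.
$$

Since $|G|\le1/\eta$, we have $|G|\le N$. We label sublists by their indices, so that $\rho_{12}=\eta+|\xi_{x_1}|+|\xi_{x_2}|$.

**Lemma 2.** *On the deformed contour,*

$$
N_{ij}\preceq N\Big(\frac{\lambda}{\rho_{ij}}+\frac{\lambda^2}{\rho_i}+\frac{\lambda^2}{\rho_j}+\frac{\lambda^3}{\rho_i\rho_j}\Big),\tag{9}
$$

$$
\int_{\rho_{12}>\lambda^2}\frac{N_{1234}}{\rho_{12}}\,dx_1\cdots dx_4\preceq\lambda^2N .\tag{10}
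$$

*Proof.* Write $m=m_X$ and $W=W_X$, and split $b_\pm$ at $|\xi|=m$. The low-energy part has norm at most $Cm^{1/2}$. By the Schwarz inequality, the remainder applied to $\Psi$ has norm at most

$$
\Big(\int_{|\xi|>m}\frac{dx}{|\xi_x|}\Big)^{1/2}\|H_0^{1/2}\Psi\| .
$$

Hence $\|b_\pm W^{-1/2}\|\preceq m^{1/2}$. For every sublist $Y$ we obtain

$$
\|W^{-1/2}F_YfW^{-1/2}\|+\|W^{-1/2}f^\dagger F_YW^{-1/2}\|\preceq m^{1/2},\qquad \|W^{-1/2}F_YW^{-1/2}\|\le C .
$$

For the term $H_0$ in $F_Y$ at $J=\infty$, we have used $\|W^{-1/2}H_0^{1/2}\|\le m^{1/2}$ and $\|H_0^{1/2}fW^{-1/2}\|\le C$.

Equation (8) gives $\|W^{1/2}\mathcal H_X^{-1}W^{1/2}\|\le C/\rho_X$. Since $W_X\le W_Y$, eq. (6) yields

$$
N_X\preceq\frac{\lambda}{\rho_X}\Big[m_X^{1/2}\sum_iN_{X\setminus i}+\sum_{i<j}N_{X\setminus ij}\Big].\tag{11}
$$

Equation (8) with $X=\emptyset$ and $\Psi=\psi$ gives $N_\emptyset\le CN$. Therefore $N_i\preceq\lambda Nm_i^{1/2}/\rho_i$ and

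$$
N_{ij}\preceq\frac{\lambda N}{\rho_{ij}}\Big[1+\lambda m_{ij}\Big(\frac1{\rho_i}+\frac1{\rho_j}\Big)\Big].
$$

Using $m_{ij}=\lambda+\rho_{ij}$ and $\rho_i+\rho_j\le2\rho_{ij}$, we obtain eq. (9).

Two further applications of eq. (11), with $m_X\le C$, give

$$
N_{1234}\preceq\frac{\lambda}{\rho_{1234}}\sum_{i,j,l\ \rm distinct}\Big[N_{ij}+\frac{\lambda}{\rho_{ijl}}(N_i+N_{ij})\Big].
$$

Where $\rho_{12}>\lambda^2$, we have

$$
\frac{N_i+N_{ij}}{\rho_{12}}\preceq\lambda N\Big[\frac1{\rho_{12}\rho_{ij}}+\frac1{\rho_{12}\rho_i}+\frac1{\rho_{12}\rho_j}+\frac1{\rho_i\rho_j}\Big].
$$

The integrand in eq. (10) is thus bounded, up to logarithms, by $\lambda^2N$ times a sum of products of factors $1/\rho_Y$. In each product we can choose a different index $y\in Y$ for each factor. This is clear for the two factors just displayed, and the remaining index sets have three and four elements. Now $1/\rho_Y\le1/\rho_y$ and $\int dx/\rho_x\le C\ell$, which proves eq. (10). ∎

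&nbsp;

We next derive a closed equation for $G$. Put $u=u_{pk}=\xi_p-\xi_k$ and

$$
V_k=F(\xi_{k+q}-\xi_k-z),\qquad \Pi(q,z)=\int V_k\,dk,\qquad V_{pkk'}=F(\xi_{q-p+k+k'}-\xi_{k'}+u-z).
$$

The function $\lambda\Pi$ is the lowest-order self-energy of ref. 3.

Let $\varphi(p,k)=\langle\Omega,b_kb_p\psi\rangle$. The vacuum and one-pair components of $\mathcal H\psi=\Omega$ are

$$
(\lambda\Pi(q,z)-z)\,G+\lambda\iint V_k\,\varphi=1,\tag{12}
$$

$$
D\varphi=-\lambda\,(V_kG+\mathcal K\varphi+Y).\tag{13}
$$

Here

$$
D(p,k)=u-z+\lambda\Pi(q-p+k,z-u),
$$

$$
(\mathcal K\varphi)(p,k)=V_k\int\varphi(p',k)\,dp'-\int V_{pkk'}\,\varphi(p,k')\,dk',
$$

$$
Y(p,k)=-\iint V_{pkk'}\langle\Omega,b_kb_{k'}b_pb_{p'}\psi\rangle\,dp'\,dk' .
$$

These equations are exact. By analytic continuation they also hold on the deformed contour. There $|D|\ge c\rho_{pk}$ by eq. (8), because $D=\langle\Omega,\mathcal H_{(p,k)}\Omega\rangle$. Define

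$$
\Sigma(z)=\lambda\Pi(q,z)-\lambda^2\iint\frac{V_k^2}{D}+\lambda^3\iint\frac{V_k}{D}\,\mathcal K\Big(\frac VD\Big).\tag{14}
$$

**Lemma 3.** *In the range (5),*

$$
(\Sigma(z)-z)\,G=1+\tilde O(\lambda^4N).\tag{15}
$$

*Proof.* Write eq. (13) as $\varphi=\varphi_1-T\varphi+\Theta$, with

$$
\varphi_1=-\lambda V_kG/D,\qquad T=\lambda D^{-1}\mathcal K,\qquad \Theta=-\lambda Y/D .
$$

We use the $L^1$ norm on the deformed contour. Integrating $1/|D|$ over one variable costs $C\ell$, so $\|T\|\preceq\lambda$. Equation (9) gives $\|\varphi\|_1\preceq\lambda N$.

We claim that $\|\Theta\|_1\preceq\lambda^3N$. On the region $\rho_{pk}>\lambda^2$ this follows from eq. (10).

On the region $\rho_{pk}\le\lambda^2$ we use $\Theta=\varphi-\varphi_1+T\varphi$. Over this region the integrals of $1/\rho_{pk}$, $1/\rho_p$ and $1/\rho_k$ are $\tilde O(\lambda^2)$, and that of $1/(\rho_p\rho_k)$ is $\tilde O(1)$. Thus $\varphi_1$ and, by eq. (9), $\varphi$ contribute $\tilde O(\lambda^3N)$. Equation (9) also gives

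$$
\mathcal K\varphi\preceq N\Big(\lambda+\frac{\lambda^2}{\rho_p}+\frac{\lambda^2}{\rho_k}\Big),\qquad T\varphi\preceq N\Big(\frac{\lambda^2}{\rho_{pk}}+\frac{\lambda^3}{\rho_p\rho_k}\Big).
$$

So $T\varphi$ contributes $\tilde O(\lambda^3N)$ as well, and the claim follows.

Iterating once, we find $\varphi=\varphi_1-T\varphi_1+T^2\varphi+(1-T)\Theta$. The last two terms have norm $\tilde O(\lambda^3N)$. Substitution in eq. (12) gives eq. (15). ∎

It remains to expand the explicit function $\Sigma$. Let $v_k$, $v_k'$ and $v_k''$ be the values of $F$, $F'$ and $F''$ at $\xi_{k+q}-\xi_k$. Let $v_{pkk'}$ be $V_{pkk'}$ at $z=0$. Put

$$
w(p,k)=\omega_1(q)-\Pi(q-p+k,-u).
$$

When $p$ and $k$ lie on the Fermi surface, $\lambda w=\lambda[\omega_1(q)-\omega_1(q-p+k)]$ is the leading-order energy lost by the spin wave. With $d\sigma=\delta(\xi_x)\,dx$, write $\langle\cdot\rangle_{\rm F}=\iint\cdot\;d\sigma(p)\,d\sigma(k)$, and define

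$$
\Lambda_q=\langle v_k^2\,w\rangle_{\rm F},\qquad \gamma_q=\pi\langle v_k^2\max(w,0)\rangle_{\rm F},\tag{16}
$$

$$
R_q=\lim_{s\downarrow0}\Big[\iint_{u>s}\frac{v_k^2w}{u^2}+\Lambda_q\ln s\Big]-\langle v_k^2\,w\ln|w|\rangle_{\rm F}.\tag{17}
$$

The integral in eq. (17), and those in the coefficients below, are over real momenta.

**Lemma 4.** *Uniformly in $q$,*

$$
\iint\frac{v_k^2}{u-\lambda w-i0}=\iint\frac{v_k^2}{u}+\lambda\,(\Lambda_q\ell+R_q+i\gamma_q)+O(\lambda^2\ell).\tag{18}
$$

*Proof.* Fix a small $s_0>0$. For $u>s_0$ we expand in $\lambda$ directly.

For $u<s_0$ we move $p$ and $k$ away from two points of the Fermi surface along the flow of $\nabla\xi/|\nabla\xi|^2$, up to the levels $\xi_p=yu$ and $\xi_k=-(1-y)u$, with $0\le y\le1$. Then

$$
v_k^2\,dp\,dk=h(u)\,u\,du\,dy\,d\sigma\,d\sigma .
$$

The functions $h$ and $w$ are real analytic in $u$, with bounds uniform in the other variables. Their values $h_0,w_0$ at $u=0$ are the Fermi surface values of $v_k^2$ and $w$.

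Replace the interval $[0,s_0]$ by the broken line through $s_0(1-i)/2$. No pole is crossed, since $\operatorname{Im}(u-\lambda w)=(1+O(\lambda))\operatorname{Im}u$. On the new path, both $|u-\lambda w|$ and $|u-\lambda w_0|$ exceed $c|u|$. We have

$$
\frac{uh}{u-\lambda w}=h+\lambda\,\frac{h_0w_0}{u-\lambda w_0}+\lambda\,r_\lambda(u),\qquad
r_\lambda=\frac{(h-h_0)\,w}{u-\lambda w}+\frac{h_0\,u\,(w-w_0)}{(u-\lambda w)(u-\lambda w_0)} .
$$

Here $r_0=(hw-h_0w_0)/u$, and $|r_\lambda-r_0|\le C\min(1,\lambda/|u|)$. The last bound integrates to $O(\lambda\ell)$. Moreover,

$$
\int\frac{h_0w_0\,du}{u-\lambda w_0}=h_0w_0\ln\frac{s_0}{\lambda|w_0|}+i\pi h_0\max(w_0,0)+O(\lambda).
$$

We integrate over the remaining variables and add the region $u>s_0$. The $s_0$-dependent terms combine into the limit in eq. (17), which proves eq. (18). ∎

We now treat the three terms of eq. (14) in turn. Put $n_1=\int v_k'\,dk$. Taylor's formula gives

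$$
\lambda\Pi(q,z)=\lambda\omega_1-\lambda n_1z+\tfrac12\lambda^3\omega_1^2\int v_k''\,dk+O(\lambda^4).
$$

For the other two terms we work on the deformed contour and put $s=|\xi_p|+|\xi_k|$. Then $D$, $u$ and $u-\lambda w$ all have modulus at least $cs$. For $u-\lambda w$ this follows as in Lemma 1, from the real part if $s\ge C\lambda$ and from the imaginary part otherwise.

By eq. (5), $D=u-\lambda w+O(\lambda^2)$. Hence

$$
\Big|\frac1D-\frac1{u-\lambda w}\Big|\le C\min\Big(\frac{\lambda^2}{s^2},\frac1s\Big),\qquad \Big|\frac1D-\frac1u\Big|\le C\min\Big(\frac{\lambda}{s^2},\frac1s\Big).
$$

The set $\{s\le r\}$ has measure $O(r^2)$, so these bounds integrate to $\tilde O(\lambda^2)$ and $\tilde O(\lambda)$. Since $V_k^2=v_k^2-2\lambda\omega_1v_kv_k'+O(\lambda^2)$, we obtain

$$
\iint\frac{V_k^2}{D}=\iint\frac{v_k^2}{u-\lambda w}-2\lambda\omega_1\iint\frac{v_kv_k'}{u}+\tilde O(\lambda^2).
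$$

In the last integral of eq. (14) we replace $V$ by $v$ and $D$ by $u$. The error is $\tilde O(\lambda)$, because integration of the second denominator costs only a factor $C(1+|\ln|\xi||)$ in the shared variable. The resulting integral is

$$
I_3=\int v_k^3\Big(\int\frac{dp}{u_{pk}}\Big)^2dk-\iiint\frac{v_kv_{k'}v_{pkk'}}{u_{pk}\,u_{pk'}}\,dp\,dk\,dk' .
$$

To return to real momenta, we subtract $i\alpha$ with $\alpha>0$ from each denominator, so that it has no zero on $\mathcal D$. We then apply Stokes' theorem and let $\alpha\downarrow0$. Lemma 4 now gives

$$
\Sigma(z)-z=(1+\lambda n_1)(\omega_q-i\Gamma_q-z)+\tilde O(\lambda^4),\tag{19}
$$

where $\omega_q$ and $\Gamma_q$ are given by eq. (2) with

$$
\omega_2=-n_1\omega_1-\iint\frac{v_k^2}{u},\tag{20}
$$

$$
\omega_3=-n_1\omega_2+\frac{\omega_1^2}{2}\int v_k''\,dk+2\omega_1\iint\frac{v_kv_k'}{u}-R_q+I_3 .\tag{21}
$$

We arrive at the following result.

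**Theorem.** *Assume a regular Fermi surface and $2J+\min\xi>0$, with $J\le\infty$. There are constants $S_0$, $C$ and $a$ such that the following holds for all $S\ge S_0$ and all $q$. Here $\omega_q$ and $\Gamma_q$ are defined by eqs. (2), (5), (16), (20) and (21).*

*(i) If $|\operatorname{Re}z-\omega_q|\le\lambda^2$ and $\lambda^5\le\operatorname{Im}z=\eta\le\lambda^2$, then*

$$
\big|(\omega_q-i\Gamma_q-z)\,G(q,z)-1\big|\le C(\lambda+\chi+\chi^2),\qquad \chi=\frac{\lambda^4\ell^a}{\sqrt{\eta\,|\omega_q-i\Gamma_q-z|}} .\tag{22}
$$

*(ii) For every $\tau\ge0$,*

$$
\big|\mathcal C(q,\tau)-e^{-i\omega_q\tau-\Gamma_q\tau}\big|\le C\ell^a\Big(\lambda+\frac{\lambda^4\tau}{\sqrt{1+\Gamma_q\tau}}\Big).\tag{23}
$$

*(iii) As $S\to\infty$, the distribution of $(\omega-\omega_q)/\lambda^3$ under $M_q$ converges weakly to the Lorentzian $\gamma_q/[\pi(x^2+\gamma_q^2)]$. If $\gamma_q=0$, the limit is a unit point mass at zero.*

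*Proof.* Put $y=|\omega_q-i\Gamma_q-z|\,|G|$. Equations (15) and (19), together with $|G|\le N$, give

$$
\big|(1+\lambda n_1)(\omega_q-i\Gamma_q-z)\,G-1\big|\le C\chi\sqrt y .
$$

Since $n_1>0$, this implies $\sqrt y\le1+C\chi$. Inserting this bound on the right gives (i).

For (ii) we may assume $\tau\le\lambda^{-5}$, since otherwise the right side of eq. (23) exceeds 2 for a suitable $C$. Choose $\eta=\min(\lambda^3,1/\tau)$ and put $\chi_0=\lambda^4\ell^a[\eta(\eta+\Gamma_q)]^{-1/2}$. We may likewise assume $\chi_0\le1$.

Compare $\pi^{-1}\operatorname{Im}G(q,x+i\eta)$ with the Lorentzian of center $\omega_q$ and half-width $\Gamma_q+\eta$. By (i), their $L^1$ distance on $|x-\omega_q|\le\lambda^2$ is at most $C(\lambda\ell+\chi_0)$. The Lorentzian has mass $1-O(\lambda)$ on this interval. Both functions are nonnegative and have total mass at most one, so the same bound holds on the whole line.

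The Fourier transforms of the two functions are $e^{-\eta\tau}\mathcal C(q,\tau)$ and $e^{-i\omega_q\tau-(\Gamma_q+\eta)\tau}$. Since $\eta\tau\le1$, eq. (23) follows. Finally, (iii) follows from (ii) at times of order $\lambda^{-3}$, by Lévy's continuity theorem. ∎

&nbsp;

We now turn to the consequences for the spectrum. If $\gamma_q>0$, eq. (22) with $\eta=\lambda^4$ gives the line shape at a resolution much finer than its width, with relative error $\tilde O(\lambda^{1/2})$. The error in eq. (23) then tends to zero up to times $S^{5-\delta}$, for any $\delta>0$. The lifetime itself is only of order $S^3$.

For $d\ge2$ it is easy to verify that $\gamma_q>0$. It suffices that, at some point $k$ of the Fermi surface, $\xi_{k+q}\ne0$ and $\nabla\omega_1(q)$ has a nonzero tangential component. Indeed, $w$ then takes positive values for $p$ near $k$.

Neutrons couple to the total spin. Including the electron spin changes the normalized initial vector by $O(\lambda^{1/2})$. It therefore changes the spectral measure by $O(\lambda^{1/2})$ in total variation, uniformly in $L$, and leaves the limit in (iii) unchanged.

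The logarithmic term in eq. (2) is asymptotically larger than the line width. Wherever $\Lambda_q\neq0$, part (iii) shows that no polynomial in $1/S$ locates the line to within $O(S^{-3})$. At a maximum of $\omega_1$ we have $w\ge0$ on the Fermi surface. There the logarithmic shift equals $-(\Gamma_q/\pi)\ln 2S$, for every $J$.

The coefficient can be made explicit for nearest-neighbor hopping at $J=\infty$, the case in which ref. 3 finds a cosine band. Write

$$
\varepsilon_k=-2dt\,g_k,\qquad g_k=\frac1d\sum_{j=1}^d\cos k_j,\qquad g_{\rm F}=-\frac{\mu}{2dt},\qquad \bar\varepsilon=-\int_{B_-}\varepsilon_k\,dk>0 .
$$

Let $\nu=\int d\sigma$ be the density of states. Then $\omega_1=\bar\varepsilon(1-g_q)$. Cubic symmetry gives $\int g_{x-p}\,d\sigma(p)=\nu g_{\rm F}g_x$, and so

$$
\Lambda_q=\bar\varepsilon\,\nu\int\xi_{k+q}^2\,(g_{\rm F}\,g_{k+q}-g_q)\,d\sigma(k).\tag{24}
$$

At the zone corner $Q=(\pi,\dots,\pi)$ we have $\xi_{k+Q}=-2\mu$ on the Fermi surface. At small $q$ we use the divergence theorem in the form $\int|\nabla\varepsilon|^2d\sigma=\int_{B_-}\nabla^2\varepsilon\,dk=\bar\varepsilon$. The results are

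$$
\Lambda_Q=\frac{\gamma_Q}{\pi}=4\bar\varepsilon\,\nu^2\mu^2(1-g_{\rm F}^2),\qquad
\Lambda_q=-\frac{\bar\varepsilon^{\,2}\nu}{d}\,(1-g_{\rm F}^2)\,|q|^2+O(|q|^4).\tag{25}
$$

Thus the logarithm is present at every filling with a regular Fermi surface. It raises the energy of long spin waves. For $\mu\ne0$ it lowers the energy at the zone corner.

These signs agree with the softening observed near the zone boundary,[5] but we make no quantitative comparison. We have not computed $S_0$, so the Theorem does not certify the value $S=3/2$ of the manganites. At that value $\ln2S\simeq1.1$, and $\omega_3$ should be kept together with the logarithm. In addition, our error bounds are uniform in $q$ but do not vanish as $q\to0$. They do not determine the spin stiffness at fixed $S$.

&nbsp;

We finally relate the calculation to earlier approaches. The coefficient $\omega_1$ is Furukawa's dispersion.[3] At $J=\infty$, eq. (20) agrees with Golosov's quantum correction, and $\Gamma_q$ is the leading term of the golden-rule width.[6,7] For these three quantities, the new result is the proof that they describe the exact spectrum.

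We have not found the coefficient $\omega_3$ or the term $S^{-3}\ln S$ in the literature. The logarithm is the dispersive counterpart of the damping. It is latent in the two-loop self-energy of refs. 6 and 7 when the spin wave energies are kept in the denominators. Logarithms of related origin are known in the thermal correction to the stiffness.[8]

Equations (12) and (13) are the first members of a particle-hole hierarchy like that of the Fermi polaron.[13] Pull-through formulas and complex dilations are standard tools for atoms coupled to radiation.[12,14] In the present problem the spin wave recoils, and its decay channels fill a whole band. We have therefore deformed only the momenta of the emitted excitations, keeping the exact resolvent in eq. (6). This is possible because the spin wave velocity is smaller than the Fermi velocity by a factor of order $1/S$.

In summary, we have obtained the exact spin wave line of the half-metallic double-exchange model at large $S$, with error bounds uniform over the Brillouin zone. The line is asymptotically Lorentzian, and its width is given by the golden rule. Its center is determined to an accuracy $o(S^{-3})$ by the expansion (2), in which an $S^{-3}\ln S$ term follows the two previously known orders.

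&nbsp;
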